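\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\let\ul\underline
\let\defn\emph
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\title[Countable tensor spaces over a finite field]{Countable tensor spaces over a finite field\\ are well-quasi-ordered}
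\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{tensor space} is a vector space with finitely many multilinear forms. We prove that, over a finite field, the tensor spaces of countable dimension and fixed type are well-quasi-ordered: in any infinite sequence, some space embeds into a later one. There is no restriction on the degrees or the characteristic. This extends the tensor restriction theorem of Blatter, Draisma, and Rupniewski from finite to countable dimension, and the statement fails in dimension $\aleph_1$. We also show that there are only countably many such spaces up to mutual embedding. As an application, the countable nilpotent groups of bounded class and exponent are well-quasi-ordered by the section relation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \defn{$d$-form} on a vector space $V$ over a field $k$ is a multilinear map $V^d \to k$. Given positive integers $\ul{d}=(d_1, \ldots, d_r)$, a \defn{tensor space} of type $\ul{d}$ is a vector space with one $d_i$-form for each $i$. Bik, Danelon, and Snowden \cite{BDS} discovered that non-degenerate cubic forms in countably many variables have a simple classification, once two spaces are identified whenever each embeds into the other. We prove that over a finite field the embedding order is tame for every type: it is a well-quasi-order on the spaces of countable dimension.

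\subsection{Background}

As in \cite{BDS}, an \defn{embedding} $W \to V$ of tensor spaces is a linear map that pulls the forms on $V$ back to those on $W$. It need not be injective, though our main theorem also holds for injective embeddings (Proposition~\ref{prop:variants}). Two spaces are \defn{isogenous} if there are embeddings in both directions. A space is \defn{countable} if its dimension is at most $\aleph_0$. We write $\sX_{\ul{d}}$ for the poset of isogeny classes of all countable spaces of type $\ul{d}$, degenerate ones included.

A quasi-order is a \defn{well-quasi-order} if every infinite sequence $x_1, x_2, \ldots$ has $x_i \le x_j$ for some $i<j$. Equivalently, it has no infinite antichain and no infinite strictly descending chain. Our starting point consists of three results.
\begin{itemize}
\item If $k$ is algebraically closed of characteristic $\ne 2,3$, the classes of symmetric 3-forms of infinite strength form a chain isomorphic to $\{0,1,2,\ldots,\infty\}$ \cite{BDS}.
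\item Over such a field there are incomparable classes in degree~4 and continuous families in degree~5. The examples come from finite dimensional geometry \cite[\S 1.4]{BDS}.
\item If $k$ is finite, the \emph{finite dimensional} spaces of a given type are well-quasi-ordered. This is the tensor restriction theorem of Blatter, Draisma, and Rupniewski \cite{BDR}.
\end{itemize}
Over a finite field, then, finite dimensional geometry produces no infinite antichains. The question is whether infinite dimension does.

\subsection{Standard spaces}

Put $D=\max(d_i)$. A \defn{graded space} is a vector space $E=E_0 \oplus \cdots \oplus E_D$; elements of $E_h$ are said to have \defn{height} $h$. A \defn{schedule} of degree $d$ and length $m \ge 0$ is a tuple $\theta=(S_1, \ldots, S_d)$ of subsets of $[m]=\{1, \ldots, m\}$ such that each element of $[m]$ is the largest element of some $S_b$. This forces $m \le d$, so there are finitely many schedules of degree $d$. For $0 \le d \le D$, put
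\begin{displaymath}
A^d(E) = \bigoplus_{\theta} E_{|S_1|} \otimes \cdots \otimes E_{|S_d|}.
\end{displaymath}
We write $(\theta; y^1, \ldots, y^d)$ for a pure tensor in the summand $\theta$, and call the $y^b$ its \defn{entries}.

\begin{definition}
Let $E$ be a finite dimensional graded space. Put $\bV(E)=\bigoplus_S E_{|S|}^*$, where $S$ runs over the subsets of $\bN=\{1,2,\ldots\}$ of size $\le D$. For $y \in E_{|S|}$, let $y_S$ be the linear form on $\bV(E)$ given by $y$ on the summand $S$. To $a=(\theta; y^1, \ldots, y^d)$ we attach the $d$-form
\begin{displaymath}
F_a = \sum_{t} y^1_{t(S_1)} \otimes \cdots \otimes y^d_{t(S_d)},
\end{displaymath}
where $t$ runs over the strictly increasing maps $[m] \to \bN$, and we extend this linearly to $A^d(E)$. Given $a=(a_1, \ldots, a_r)$ with $a_i \in A^{d_i}(E)$, the \defn{standard space} $\bV(E,a)$ is $\bV(E)$ with the forms $F_{a_1}, \ldots, F_{a_r}$.
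\end{definition}

\begin{example}
The schedules $(\{1\},\{1\},\{1\})$, $(\emptyset,\{1\},\{1\})$, and $(\{1\},\{1,2\},\{1,2\})$ give
\begin{displaymath}
\sum_i z_i \otimes z_i \otimes z_i, \qquad x \otimes \sum_j y_j \otimes y_j, \qquad \sum_{i<j} x_i \otimes y_{i,j} \otimes y_{i,j}.
\end{displaymath}
The cubic normal forms of \cite{BDS} are obtained from these by taking sums and symmetrizing.
\end{example}

\begin{example}
The schedule $(\{1\},\{1\},\{2\},\{2\})$ gives $\sum_{i<j} x_i \otimes x_i \otimes y_j \otimes y_j$. Here the condition $i<j$ cannot be removed by renaming the variables.
\end{example}

\subsection{Statement of results}

From now on, $k$ is a finite field. Our main theorem is the following.

\begin{theorem} \label{mainthm}
Let $V_1, V_2, \ldots$ be countable tensor spaces over $k$, all of the same type. Then $V_i$ embeds into $V_j$ for some $i<j$.
\end{theorem}

The same then holds for polynomials, for alternating forms, and for tensors on a product of different spaces with independent linear maps on the factors (Proposition~\ref{prop:variants}). We derive the theorem from \cite{BDR} and a structure theorem, whose proof takes up most of the paper.

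\begin{theorem} \label{thm:std}
Every countable tensor space over $k$ is isogenous to a standard space.
\end{theorem}

Call a class of countable spaces of type $\ul{d}$ \defn{closed} if it contains every countable space that embeds into one of its members.

\begin{corollary} \label{maincor}
Fix a type $\ul{d}$.
\begin{enumerate}[(a)]
\item The poset $\sX_{\ul{d}}$ is countable, and has no infinite antichain or descending chain.
\item For each closed class there are finitely many standard spaces such that a countable space belongs to the class if and only if none of them embeds into it.
\item The closed classes are themselves well-quasi-ordered by inclusion.
\end{enumerate}
\end{corollary}

Part (c) has content in finite dimensions too. By \cite{BDR}, restriction-closed properties of finite tensors satisfy the descending chain condition. By (c), they also admit no infinite antichain.

In contrast to \cite{BDS}, we do not list the isogeny classes without repetition: we give no procedure for deciding when two standard spaces are isogenous. We also leave open whether $\sX_{\ul{d}}$ is a better-quasi-order in the sense of \cite{NW}.

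\subsection{Nilpotent groups}

A \defn{section} of a group is a quotient of a subgroup, and likewise for algebras. Theorem~\ref{mainthm} has the following consequence.

\begin{theorem} \label{thm:groups}
Fix positive integers $c$ and $n$. Let $G_1, G_2, \ldots$ be countable nilpotent groups of class at most $c$ and exponent dividing $n$. Then $G_i$ is isomorphic to a section of $G_j$ for some $i<j$. The same holds for countable $k$-algebras, not necessarily associative, in which all products of more than $c$ elements vanish.
\end{theorem}

Our proof for $p$-groups uses forms of degree larger than $p$ over $\mathbf{F}_p$. It therefore matters that Theorem~\ref{mainthm} has no hypothesis on the characteristic.

\subsection{Why this class of spaces}

Both hypotheses of Theorem~\ref{mainthm} are necessary. Over an infinite field, the pairs of linear forms $(x, \lambda x)$ on a line are pairwise incomparable as $\lambda$ varies. In dimension $\aleph_1$, a single symmetric bilinear form already gives infinite antichains and infinite descending chains (Proposition~\ref{prop:uncountable}). Failure in uncountable dimension was anticipated in \cite[\S 1.5]{BDS}.

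\subsection{Related work}

The embedding order on infinite tensors was first studied by Bik, Danelon, Draisma, and Eggermont \cite{BDDE}. They found maximal and minimal classes among the homogeneous tensors with dense orbit. Harman and Snowden \cite{HS} showed that there is a unique maximal class among the spaces with any given orbit closure. Both papers work over an algebraically closed field of characteristic~0. The latter mentions a forthcoming theory of isogeny, due to Danelon and Snowden, which we have not seen. For the classical case of a single bilinear form, see \cite{Gross}.

The theorem of \cite{BDR} is the finite field counterpart of Draisma's noetherianity theorem \cite{Draisma}. In \cite[\S 1.6]{BDS} it is asked whether noetherianity is connected with the structure of isogeny classes. Over a finite field our proof gives a direct connection: $\sX_{\ul{d}}$ is an order-preserving image of the finite dimensional spaces of a larger type (\S \ref{ss:wqo}).

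Theorem~\ref{mainthm} can be compared with the theorems of Nash-Williams on infinite trees \cite{NW} and Laver on countable linear orders \cite{Laver}, although the methods are different. From \cite{BDS} we take the plan of embedding a space into a model, and then embedding the model back in infinitely many finite steps. There each step uses universality of strength \cite{KaZ, BDDE}. Here it uses a finite group that records which steps are possible, so no polarization or semisimplicity is needed. The operators of \S \ref{ss:letters} are a variant of the usual recursion for iterated sums and quasi-symmetric functions; see, e.g., \cite{DET}.

\subsection{Notation}

The finite field $k$ and the integer $D$ are fixed in \S\S \ref{s:prelim}--\ref{s:adjoin}. Subspaces of graded spaces are graded. Maps of graded spaces are linear and preserve height, except for the letters defined below. We put $A(Y)=\bigoplus_{d=0}^D A^d(Y)$, where $A^0(Y)=k$. A map $Y \to Y'$ and the induced map $A(Y) \to A(Y')$ are denoted by the same symbol.

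\section{Preliminaries} \label{s:prelim}

\subsection{Letters} \label{ss:letters}

Let $Y$ be a graded space, and let $Y_+$ be its part of positive height. The $b$th entry of a pure tensor has height zero exactly when $S_b$ is empty. Sorting by the set of such $b$ gives
\begin{displaymath}
A^d(Y) = \bigoplus_{B \subset [d]} Y_0^{\otimes B} \otimes A^{d-|B|}(Y_+).
\end{displaymath}
The \defn{coefficients} of $a \in A^d(Y)$ are the elements of $A(Y_+)$ obtained from a component of $a$ by applying a linear functional to the first factor. The \defn{value} $\val(a) \in Y_0^{\otimes d}$ is the component with $B=[d]$.

A \defn{letter} on $Y$ is a linear map $c \colon Y \to Y$ that kills $Y_0$ and lowers positive heights by one. It defines a linear operator $T_c$ on $A(Y)$ by
\begin{displaymath}
T_c(\theta; y^1, \ldots, y^d) = (\theta; y^1, \ldots, y^d) + (\theta'; z^1, \ldots, z^d).
\end{displaymath}
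Here $\theta'$ is obtained from $\theta$ by deleting the index~1 and renumbering, and $z^b$ is $cy^b$ if $1 \in S_b$ and $y^b$ otherwise. The second term is omitted when $\theta$ has length zero. Informally, an element of $A(Y)$ is a nested sum that has been partly carried out, and $T_c$ advances the summation by one step. These operators have the following properties.
\begin{enumerate}[(T1)]
\item $T_c$ is invertible, since $T_c-1$ lowers the length of schedules.
\item $T_c$ commutes with inserting entries of height zero. It can thus be computed on coefficients.
\item Let $P \subset Y$, let $c'$ be a letter on $Y'$, and let $\epsilon \colon Y \to Y'$ satisfy $\epsilon c=c' \epsilon$ on $P$. Then $\epsilon T_c a=T_{c'} \epsilon a$ for $a \in A(P)$.
\item If $P \subset Y$ and $c(P_1)=0$ then $T_c$ fixes $A(P)$ pointwise. Indeed, a schedule of positive length has $S_b=\{1\}$ for some $b$.
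\item Given letters $c_1, \ldots, c_n$, write $c_S$ for the composite of the $c_i$ with $i \in S$, applied in increasing order. Then
\begin{displaymath}
\val \big( T_{c_n} \cdots T_{c_1} (\theta; y^1, \ldots, y^d) \big) = \sum_{t} c_{t(S_1)} y^1 \otimes \cdots \otimes c_{t(S_d)} y^d,
\end{displaymath}
where $t$ runs over the strictly increasing maps $[m] \to [n]$.
\end{enumerate}
For finite dimensional $Y$, let $G(Y)$ be the group generated by the $T_c$. It is finite, so each of its elements is a product of $T_c$'s. Since letters lower height, any finite dimensional subspace of a graded space lies in a finite dimensional subspace stable under finitely many given letters.

Suppose that $P_0=0$. Let $P^-$ be a copy of $P$ with all heights lowered by one. The identity map $P \to P^-$, extended by zero, is a letter $\tilde{c}$ on $P \oplus P^-$, which we call the \defn{universal letter}. Given $\rho \colon P \to Y$ and a letter $c$ on $Y$, the map $\epsilon=(\rho, c\rho) \colon P \oplus P^- \to Y$ satisfies
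\begin{equation} \label{eq:universal}
\epsilon T_{\tilde{c}} a = T_c \rho a \qquad \text{for all $a \in A(P)$.}
\end{equation}

\begin{lemma} \label{lem:hat}
Let $P$ and $M$ be subspaces of a graded space $N$ with $N_0=0$. Let $x \in A^d(P \oplus M^-)$ be a sum of pure tensors that each have an entry of height zero. For a letter $c$ on a space $Y \supset P+M$, let $x(c) \in A^d(Y)$ be the image of $x$ under the map that is the inclusion on $P$ and $c$ on $M^-$. Then there is $\hat{x} \in A^d(P+M)$ such that $T_c \hat{x}=\hat{x}+x(c)$ for all $Y$ and $c$.
\end{lemma}

\begin{proof}
We may assume that $x$ is a pure tensor with each entry in $P$ or $M^-$. Add one to every index in its schedule. Then, whenever the $b$th entry lies in $M^-$, adjoin the index~1 to $S_b$ and regard the entry as an element of $M$. An entry of height zero lies in $M^-$ and receives the set $\{1\}$, so we again have a schedule. The resulting tensor $\hat{x}$ has the required property, by the definition of $T_c$.
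\end{proof}

The forms $F_a$ can be expressed using letters. For $E$ finite dimensional and $S \subset \bN$ finite, let $E^S$ be a copy of $\bigoplus_{h \ge |S|} E_h$ with heights lowered by $|S|$, and write $y_S$ for the copy of $y$. Put $E^{(n)}=\bigoplus_{S \subset [n]} E^S$, so that $E^{(0)}=E$. The height zero part of $E^{(n)}$ is dual to the subspace $\bV_n=\bigoplus_{S \subset [n]} E^*_{|S|}$ of $\bV(E)$. Define a letter $\tau_t$ by $\tau_t(y_S)=y_{S \cup \{t\}}$ if $S \subset [t-1]$ and $y_S$ has positive height, and $\tau_t(y_S)=0$ otherwise. By (T5),
\begin{equation} \label{eq:free}
\val(T_{\tau_n} \cdots T_{\tau_1} a) = F_a \vert_{\bV_n} \qquad \text{for $a \in A^d(E)$.}
\end{equation}
For $n \ge d$ this tensor determines $a$: if $\theta=(S_1, \ldots, S_d)$ is a schedule, then its component in $E^{S_1} \otimes \cdots \otimes E^{S_d}$ is the $\theta$ component of $a$.

\subsection{Subfunctors over a base}

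In this subsection all graded spaces are finite dimensional. Let $F$ be a finite direct sum of functors of the form $Y \mapsto Y_{h_1} \otimes \cdots \otimes Y_{h_s}$, such as $A^d$. A \defn{subfunctor of $F$ over $P$} assigns to each $Y \supset P$ an additive subgroup $K(Y)$ of $F(Y)$, such that $\epsilon K(Y) \subset K(Y')$ for every $\epsilon \colon Y \to Y'$ that is the identity on $P$. We need a descending chain condition in which the base $P$ is allowed to grow.

\begin{lemma} \label{lem:dcc}
Let $P^1 \subset P^2 \subset \cdots$, and let $K_j$ be a subfunctor of $F$ over $P^j$. Suppose that $K_{j+1}(Y) \subset K_j(Y)$ for all $j$ and all $Y \supset P^{j+1}$. Then for $j$ sufficiently large, equality holds for all such $Y$.
\end{lemma}

\begin{proof}
We induct on the largest number of tensor factors in a summand of $F$, the case $F=0$ being trivial. Let $Z$ have one basis vector in each height. Then $F(Y \oplus Z)=F(Y) \oplus F'(Y)$, where $F'(Y)$ is the kernel of the projection to $F(Y)$. The functor $F'$ has the same shape as $F$, and either has fewer tensor factors or is zero. The groups $K'_j(Y)=K_j(Y \oplus Z) \cap F'(Y)$ form a descending chain of subfunctors of $F'$. After discarding finitely many terms, we may thus assume that $K'_j(Y)=K'_1(Y)$ whenever $Y \supset P^j$.

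Let $Y \supset P^j$ and $x \in K_1(Y)$. Choose a homogeneous basis $y_1, \ldots, y_n$ of a complement to $P^1$ in $Y$. Let $\epsilon_i \colon Y \to Y$ kill $y_i$, and let $\eta_i \colon Y \to Y \oplus Z$ send $y_i$ to the basis vector $z$ of $Z$ of the same height; both maps fix $P^1$ and the other basis vectors. Then
\begin{displaymath}
\eta_i x-\epsilon_i x \in K'_1(Y) = K'_j(Y) \subset K_j(Y \oplus Z).
\end{displaymath}
Applying a retraction $Y \oplus Z \to Y$ with $z \mapsto y_i$, we find that $x-\epsilon_i x \in K_j(Y)$. Since $\epsilon_i x$ again belongs to $K_1(Y)$, we can kill the $y_i$ one at a time. This gives
\begin{displaymath}
K_1(Y)=K_j(Y)+K_1(P^1).
\end{displaymath}
The index of $K_j(Y)$ in $K_1(Y)$ is therefore the index of $H_j=K_j(Y) \cap K_1(P^1)$ in the finite group $K_1(P^1)$. The group $H_j$ does not depend on $Y \supset P^j$, since $P^j$ is a retract of $Y$. The $H_j$ form a descending chain, and so they stabilize. The result follows.
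\end{proof}

\begin{lemma} \label{lem:fg}
Let $K$ be a subfunctor of $A^d$ over $P$ with $K(P)=0$. There are a space $Q$ and an element $\kappa \in K(P \oplus Q)$ such that every element of every $K(Y)$ is a sum of images of $\kappa$ under maps $P \oplus Q \to Y$ that are the identity on $P$.
\end{lemma}

\begin{proof}
Let $x \in K(Y)$, and define $\epsilon_i$ as above, using a complement to $P$. If $\dim(Y/P)>d$ then $(1-\epsilon_1) \cdots (1-\epsilon_{d+1})x=0$, since a pure tensor has only $d$ entries. This writes $x$ as a sum of elements of groups $K(Y')$ with $Y' \subsetneq Y$. It thus suffices to treat pairs $(Y,x)$ with $\dim(Y/P) \le d$. Up to isomorphism there are finitely many, say $(P \oplus Q^i, x_i)$. Take $Q=\bigoplus_i Q^i$ and $\kappa=\sum_i x_i$. Since $K(P)=0$, killing every $Q^j$ with $j \ne i$ sends $\kappa$ to $x_i$.
\end{proof}

\section{Systems} \label{s:systems}

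Fix a vector space $V$ with basis $v_1, v_2, \ldots$. Let $V_{<t}$ be the span of $v_1, \ldots, v_{t-1}$, and let $V_{<t}^{\perp} \subset V^*$ be its annihilator. We will describe forms on $V$ by infinite sequences of letters. Any such description gives an embedding of $V$ into a standard space. In this section we isolate a condition that gives an embedding in the other direction.

\subsection{Flows}

A \defn{point} is an element $\psi=\sum_i \ell_i \otimes w_i$ of $L \otimes V$, where $L$ is a finite dimensional vector space. It can be viewed as a linear map $L^* \to V$, or as a linear map $V^* \to L$. The pullback of a $d$-form $f$ along the former is
\begin{displaymath}
f(\psi) = \sum f(w_{i_1}, \ldots, w_{i_d}) \, \ell_{i_1} \otimes \cdots \otimes \ell_{i_d} \in L^{\otimes d}.
\end{displaymath}
A statement holds for \defn{distant} $\chi$ if there is a subspace $W \subset V$ of finite codimension such that it holds for all $\chi \in L' \otimes W$. Here $L'$ ranges over the finite dimensional spaces containing the space $L$ under discussion, if there is one, and $W$ does not depend on $L'$.

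\begin{definition}
A \defn{flow} consists of a graded space $N$ with $N_0=0$ and, for each $t \ge 1$, a finite sequence of letters on $V^* \oplus N$, called \defn{stage} $t$. Here $V^*$ has height zero. We require every letter of stage $t$ to map $N_1$ into $V_{<t}^{\perp}$.
\end{definition}

Fix a flow. Let $T_t$ be the composite of the operators $T_c$ for the letters of stage $t$, applied in order, and put $T_{<t}=T_{t-1} \cdots T_1$. A point $\psi \colon V^* \to L$ induces a map $\psi_* \colon A(V^* \oplus N) \to A(L \oplus N)$. It also turns each letter of the flow into a letter on $L \oplus N$. We thus obtain operators $T^{\psi}_t$ with $\psi_* T_t=T_t^{\psi} \psi_*$. If $\psi \in L \otimes V_{<t}$ then $T^{\psi}_s=1$ for all $s \ge t$, by (T4). We can therefore define
\begin{displaymath}
T^{\psi}_{\ge t} = \cdots T^{\psi}_{t+1} T^{\psi}_t, \qquad T^{\psi}=T^{\psi}_{\ge 1}, \qquad a\langle \psi \rangle = T^{\psi} \psi_* a
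\end{displaymath}
for $a \in A(V^* \oplus N)$. These constructions are natural in $L$, and for every $t$ we have
\begin{equation} \label{eq:state}
a\langle \psi \rangle = T^{\psi}_{\ge t} \, \psi_* \, T_{<t} \, a.
\end{equation}

\begin{lemma} \label{lem:compose}
Let $\psi \in L \otimes V$, let $a \in A(V^* \oplus N)$, and let $s \in A(L \oplus N)$. For distant $\chi$,
\begin{displaymath}
a\langle \psi+\chi \rangle = T^{\chi}(a\langle \psi \rangle), \qquad T^{\psi+\chi} s = T^{\chi} T^{\psi} s.
\end{displaymath}
\end{lemma}

\begin{proof}
Choose $t$ with $\psi \in L \otimes V_{<t}$, and put $b=T_{<t} a$. A distant $\chi$ kills the finitely many linear forms that occur in $b$, so $(\psi+\chi)_* b=\psi_* b=a\langle \psi \rangle$. We also have $T^{\psi+\chi}_{\ge t}=T^{\chi}_{\ge t}$. Thus $a\langle \psi+\chi \rangle=T^{\chi}_{\ge t}(a\langle \psi \rangle)$ by \eqref{eq:state}. Now choose a finite dimensional $P \subset N$ with $a\langle \psi \rangle \in A(L \oplus P)$. A distant $\chi$ kills $c(P_1)$ for each of the finitely many letters $c$ before stage $t$. By (T4), the operators $T^{\chi}_1, \ldots, T^{\chi}_{t-1}$ then fix $a\langle \psi \rangle$. This proves the first identity. The second follows by applying the first to the coefficients of $s$.
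\end{proof}

\subsection{Moves}

Let $R=\bigoplus_d R^d$, where $R^d$ is a linear subspace of $A^d(N)$ and $R^0=k$. Write $R(L)$ for the set of elements of $A(L \oplus N)$ whose coefficients lie in $R$. We use the following terminology.
\begin{itemize}
\item A \defn{frame} $\fb=(P,W)$ consists of a finite dimensional $P \subset N$ and a subspace $W \subset V$ of finite codimension, such that $T^{\psi} a \in R(L)$ for all $a \in R \cap A(P)$, all $L$, and all $\psi \in L \otimes W$. A frame $(P',W')$ \defn{refines} $\fb$ if $P' \supset P$ and $W' \subset W$.
\item A \defn{position} with values in a finite dimensional graded space $Y$ is a pair $\pi=(\fb, \rho)$, where $\fb$ is a frame and $\rho \colon P \to Y$ is a map. A position $(\fb',\rho')$ \defn{refines} $\pi$ if $\fb'$ refines $\fb$ and $\rho'$ extends $\rho$. When $\rho$ is an inclusion $P \subset Y$, we write $\fb$ for the position.
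\item A \defn{move} from $\pi$ is a pair $m=(\psi, \sigma)$, where $\psi \in Y_0 \otimes W$ and $\sigma \colon N \to Y$ extends $\rho$. We let $\rho$ and $\sigma$ act as the identity on entries of height zero.
\item The move \defn{performs} $g \in G(Y)$ at $\pi$ if
\begin{equation} \label{eq:perform}
\sigma T^{\psi} a = g \rho a \qquad \text{for all $a \in R \cap A(P)$.}
\end{equation}
\end{itemize}
By (T2), the identity \eqref{eq:perform} then holds for every $a$ whose coefficients lie in $R \cap A(P)$. A move that performs $g$ at a refinement of $\pi$ also performs $g$ at $\pi$.

\begin{definition}
A \defn{system} is a flow together with a space $R$ as above, such that:
\begin{enumerate}[(S1)]
\item For each $a \in R$, the coefficients of $T^{\chi} a$ lie in $R$ for distant $\chi$.
\item For each position $\pi$ with values in $Y$, and each letter $c$ on $Y$, some move from $\pi$ performs $T_c$.
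\end{enumerate}
\end{definition}

Since $A(P)$ is finite, (S1) says that $(P,W)$ is a frame whenever $W$ is small enough. In particular, any two frames have a common refinement. Condition (S2) says that every formally possible step can be imitated inside every subspace of finite codimension.

A map $\epsilon \colon Y \to Y'$ carries a move $m=(\psi,\sigma)$ from $(\fb,\rho)$ to a move $\epsilon m=(\epsilon \psi, \epsilon \sigma)$ from $(\fb, \epsilon \rho)$. The left side of \eqref{eq:perform} for $\epsilon m$ is $\epsilon(\sigma T^{\psi} a)$. By \eqref{eq:universal}, it is therefore enough to check (S2) when $\rho$ is an inclusion.

\begin{example}
Let $x_t$ be the coordinates on $V$, and put $f=\sum_t x_t \otimes x_t$. Let $N$ be spanned by a vector $y$ of height one, and let stage $t$ consist of the letter $y \mapsto x_t$. The tensor $a=((\{1\},\{1\});y,y)$ satisfies $T^{\psi} a=a+f(\psi)$. For $R=k \oplus ka$, condition (S2) asks that $f(v,v)=1$ be solvable in every subspace of finite codimension. This is true in odd characteristic. It is false in characteristic two, where $f(v,v)$ vanishes on a hyperplane, and a different flow is needed there.
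\end{example}

For the rest of \S \ref{s:systems}, fix a system. Let $\fb=(P,W)$ be a frame and let $\psi \in L \otimes W$. We say that a refinement $\fb'=(P',W')$ of $\fb$ lies \defn{beyond} $\psi$ if, for every $a \in R \cap A(P)$, we have $T^{\psi} a \in A(L \oplus P')$, and $T^{\psi+\chi} a=T^{\chi} T^{\psi} a$ for all $L' \supset L$ and $\chi \in L' \otimes W'$. Such frames exist by Lemma~\ref{lem:compose}. The property is preserved by refining $\fb'$ or enlarging $L$.

\begin{lemma} \label{lem:follow}
Suppose $m=(\psi,\sigma)$ performs $g$ at $(\fb,\rho)$, and let $\fb'$ lie beyond $\psi$. If $m'=(\chi,\sigma')$ performs $g'$ at $(\fb', \sigma \vert_{P'})$, then the move $m'm=(\psi+\chi, \sigma')$ performs $g'g$ at $(\fb,\rho)$. Consequently, every element of $G(Y)$ can be performed at every position.
\end{lemma}

\begin{proof}
For $a \in R \cap A(P)$, the coefficients of $T^{\psi} a$ lie in $R \cap A(P')$. Hence
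\begin{displaymath}
\sigma' T^{\psi+\chi} a = \sigma' T^{\chi} T^{\psi} a = g' \sigma T^{\psi} a = g'g \rho a.
\end{displaymath}
The last statement now follows from (S2).
\end{proof}

\begin{lemma} \label{lem:inj}
Let $s \in R(L)$ have degree $d$. If $\val(T^{\chi} s)=0$ for distant $\chi$, then $s=0$.
\end{lemma}

\begin{proof}
Choose a frame $\fb=(P,W)$ such that $s \in A(E)$ for $E=L \oplus P$, and such that the hypothesis holds for all points of $W$. Let $(\chi,\sigma)$ be a move with values in $E^{(d)}$ that performs $g=T_{\tau_d} \cdots T_{\tau_1}$ at $\fb$. Then $\val(gs)=\val(\sigma T^{\chi} s)=\val(T^{\chi} s)=0$. As noted after \eqref{eq:free}, this forces $s=0$.
\end{proof}

\subsection{Represented forms}

An element $a \in A^d(V^* \oplus N)$ \defn{represents} a $d$-form $f$ on $V$ if
\begin{displaymath}
a\langle \psi \rangle \in R(L) \quad \text{and} \quad \val(a\langle \psi \rangle)=f(\psi)
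\end{displaymath}
for every $L$ and every $\psi \in L \otimes V$. Scalars represent themselves. Linear combinations of represented forms are represented. By (T2), so is the tensor product of a represented form of degree $<D$ with a linear form, inserted as any one of the arguments.

\begin{proposition} \label{prop:rep}
Suppose that $a_i$ represents $f_i$ for $1 \le i \le r$. Let $E \subset V^* \oplus N$ be a finite dimensional subspace with $a_i \in A(E)$ for all $i$. Then $(V, f_1, \ldots, f_r)$ is isogenous to $\bV(E,a)$.
\end{proposition}

\begin{proof}
List the letters of the flow in order as $c_1, c_2, \ldots$, padding with zeros if necessary. We define $V \to \bV(E)$ by declaring that the coordinate $y_S$ pulls back to $c_S y \in V^*$. A vector of $V_{<t}$ is killed by $c_S y$ if the last letter in $c_S$ belongs to a stage $\ge t$. It thus has only finitely many non-zero components, and the map is well defined. It is an embedding by (T5).

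For the other direction, put $L_0=E_0$, and for $t \ge 1$ let $L_t$ be the height zero part of $\bigoplus_{\max S=t} E^S$. Then $\bV(E)=\bigoplus_{t \ge 0} L_t^*$. We construct points $\psi_t \in L_t \otimes V$ and maps $\sigma_t \colon N \to E^{(t)}_+$ such that $\phi_t=\psi_0+\cdots+\psi_t$ satisfies
\begin{equation} \label{eq:invariant}
\sigma_t(a_i\langle \phi_t \rangle) = T_{\tau_t} \cdots T_{\tau_1} a_i \qquad \text{for all $i$.}
\end{equation}

For $t=0$, choose $\psi \in L_0 \otimes V$ such that $\psi \colon V^* \to L_0$ is the identity on $L_0$. Then $a_i\langle \psi \rangle=T^{\psi} a_i$. Choose a finite dimensional $Y=L_0 \oplus P$ that contains $E$ and is stable under the finitely many letters making up $T^{\psi}$. Then $T^{\psi}$ restricts to an element $g$ of $G(Y)$. Let $(\chi,\sigma)$ perform $g^{-1}$ at a frame $(P,W)$, with $W$ small enough for Lemma~\ref{lem:compose}. Since $a_i\langle \psi \rangle \in R(L_0)$, we have
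\begin{displaymath}
\sigma(a_i\langle \psi+\chi \rangle)=\sigma T^{\chi}(a_i\langle \psi \rangle)=g^{-1} g a_i=a_i.
\end{displaymath}
Take $\psi_0=\psi+\chi$, and let $\sigma_0$ be $\sigma$ followed by a projection $P \to E_+$.

For $t \ge 1$, choose a frame $\fb=(P,W)$ such that the coefficients of the $a_i\langle \phi_{t-1} \rangle$ lie in $A(P)$, with $W$ small enough for Lemma~\ref{lem:compose}. The letter $\tau_t$ preserves $L_t \oplus E^{(t)}_+$. Let $(\psi_t, \sigma_t)$ be a move with values in this space that performs $T_{\tau_t}$ at $(\fb, \sigma_{t-1} \vert_P)$. Then
\begin{displaymath}
\sigma_t(a_i\langle \phi_t \rangle)=\sigma_t T^{\psi_t}(a_i\langle \phi_{t-1} \rangle)=T_{\tau_t} \sigma_{t-1}(a_i\langle \phi_{t-1} \rangle),
\end{displaymath}
which gives \eqref{eq:invariant}.

The maps $\psi_t \colon L_t^* \to V$ combine to a linear map $\bV(E) \to V$. Taking values in \eqref{eq:invariant} and using \eqref{eq:free}, we see that it pulls $f_i$ back to $F_{a_i}$ on each $\bV_t$. It is therefore an embedding.
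\end{proof}

\section{Proof of Theorem~\ref{thm:std}: adjoining one form} \label{s:adjoin}

An \defn{extension} of a system is a system obtained from it as follows. We replace $N$ by $N \oplus M$, extend the old letters by zero on $M$, insert new letters that vanish on $N$, and enlarge $R$. This does not change any operator on $A(V^* \oplus N)$, so represented forms remain represented. A \defn{contraction} of a form is obtained by substituting fixed vectors for one or more of its arguments. This section proves the following inductive step.

\begin{proposition} \label{prop:adjoin}
Let $f$ be a $d$-form on $V$, with $1 \le d \le D$, and let $t_0 \ge 1$. If a system represents every contraction of $f$, then it has an extension that represents $f$ and has no new letters before stage $t_0$.
\end{proposition}

Fix $f$ and the system. We first measure how a move changes $f$. We then show that two tensors $\kappa$ and $\beta$ account for all changes made by distant moves, and we use them to write down the extension.

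\subsection{The effect of a move}

\begin{lemma} \label{lem:effect}
For each $\psi \in L \otimes V$ there is a unique $e(\psi) \in R(L)$ of degree $d$ such that
\begin{displaymath}
f(\psi+\chi)-f(\chi)=\val(T^{\chi} e(\psi)) \qquad \text{for distant $\chi$.}
\end{displaymath}
It is natural in $L$, and is a sum of pure tensors that each have an entry of height zero. Moreover,
\begin{equation} \label{eq:cocycle}
e(\psi+\chi)=e(\chi)+T^{\chi} e(\psi) \qquad \text{for distant $\chi$.}
\end{equation}
\end{lemma}

\begin{proof}
By multilinearity, $f(\psi+\chi)-f(\chi)$ is a finite sum of terms $\ell \otimes h(\chi)$, where $\ell \in L^{\otimes B}$ for some non-empty $B \subset [d]$ and $h$ is a contraction of $f$. If $a$ represents $h$, then $a\langle 0 \rangle \in R$, and $h(\chi)=\val(T^{\chi}(a\langle 0 \rangle))$ for distant $\chi$ by Lemma~\ref{lem:compose}. Let $e(\psi)$ be the sum of the corresponding elements $\ell \otimes a\langle 0 \rangle$. This has the stated shape and is natural in $L$. It is unique by Lemma~\ref{lem:inj}.

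Suppose that the identity defining $e(\psi)$ holds on $W$, and let $\chi \in L' \otimes W$. For distant $\xi$,
\begin{align*}
f(\psi+\chi+\xi)-f(\xi)
&= \val(T^{\chi+\xi} e(\psi)) + \val(T^{\xi} e(\chi)) \\
&= \val \big( T^{\xi}(T^{\chi} e(\psi)+e(\chi)) \big).
\end{align*}
If $W$ is small enough then $T^{\chi} e(\psi) \in R(L')$ by (S1), and so \eqref{eq:cocycle} follows from uniqueness.
\end{proof}

The \defn{effect} of a move $m=(\psi,\sigma)$ with values in $Y$ is $e(m)=\sigma e(\psi) \in A^d(Y)$. Naturality gives $e(\epsilon m)=\epsilon e(m)$. From now on, for $(P',W')$ to lie beyond $\psi$ we also require that $e(\psi) \in A(L \oplus P')$ and that \eqref{eq:cocycle} hold for all points $\chi$ of $W'$. In the setting of Lemma~\ref{lem:follow}, we then have
\begin{equation} \label{eq:product}
e(m'm)=e(m')+g' e(m).
\end{equation}

\subsection{Idle moves}

A move is \defn{idle} at a position if it performs the identity there. For a frame $\fb=(P,W)$ and a finite dimensional $Y \supset P$, let $K_{\fb}(Y) \subset A^d(Y)$ be the subgroup generated by the effects of idle moves from $\fb$. This is a subfunctor of $A^d$ over $P$, and it shrinks when $\fb$ is refined. By Lemma~\ref{lem:dcc}, there is a frame $\fb^0=(P^0,W^0)$ such that $K=K_{\fb^0}$ satisfies
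\begin{equation} \label{eq:minimal}
K_{\fb}(Y)=K(Y) \qquad \text{whenever $\fb=(P,W)$ refines $\fb^0$ and $Y \supset P$.}
\end{equation}
We define $K$ on infinite dimensional spaces containing $P^0$ by taking unions.

Fix a finite dimensional $Y \supset P^0$, and consider positions $\pi$ with values in $Y$ that refine $\fb^0$. Let $\Gamma(\pi)$ be the set of pairs $(x,g)$ such that some move from $\pi$ performs $g$ and has effect $x$. It is a subset of the finite group $A^d(Y) \rtimes G(Y)$, whose law is $(x',g')(x,g)=(x'+g'x,g'g)$. It shrinks when $\pi$ is refined. Call $\pi$ \defn{stable} if $\Gamma(\pi')=\Gamma(\pi)$ for every refinement $\pi'$. By finiteness, every $\pi$ has a stable refinement.

\begin{lemma} \label{lem:stable}
If $\pi$ is stable then $\Gamma(\pi)$ is a subgroup, and its projection to $G(Y)$ is surjective with kernel $K(Y)$. In particular, $G(Y)$ preserves $K(Y)$.
\end{lemma}

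\begin{proof}
Write $\pi=(\fb,\rho)$ with $\fb=(P,W)$. Let $(x,g)$ and $(x',g')$ belong to $\Gamma(\pi)$, and let $m=(\psi,\sigma)$ realize the former. Choose a refinement $\fb'$ of $\fb$ beyond $\psi$. The position $(\fb', \sigma \vert_{P'})$ refines $\pi$, so by stability some move $m'$ from it realizes $(x',g')$. Then $m'm$ realizes the product, by Lemma~\ref{lem:follow} and \eqref{eq:product}. Lemma~\ref{lem:follow} also shows that $\Gamma(\pi)$ surjects onto $G(Y)$. Being non-empty and closed under products in a finite group, $\Gamma(\pi)$ is a subgroup.

An idle move from $\pi$ is idle at $\fb^0$, so the kernel is contained in $K(Y)$. For the converse, write $Y=P^0 \oplus Y'$, put $\tilde{Y}=P \oplus Y'$, and let $\epsilon \colon \tilde{Y} \to Y$ be $\rho$ on $P$ and the identity on $Y'$. This is a retraction onto $Y$. Thus $K(Y)=\epsilon K(\tilde{Y})=\epsilon K_{\fb}(\tilde{Y})$ by \eqref{eq:minimal}. Since $\epsilon$ carries idle moves from $\fb$ to idle moves from $\pi$, this group is generated by elements of the kernel.
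\end{proof}

The next lemma shows that a move can be repeated, with the same effect, at all later positions.

\begin{lemma} \label{lem:repeat}
Let $m=(\psi,\sigma)$ perform $g$ at $\fb^0$, let $\fb=(P,W)$ be a refinement of $\fb^0$ beyond $\psi$, and put $\pi=(\fb, \sigma \vert_P)$.
\begin{enumerate}[(a)]
\item We have $(e(m),g) \in \Gamma(\pi')$ for every stable refinement $\pi'$ of $\pi$.
\item If $m'$ is a move from $\pi$ that performs $g$ at $\fb^0$, then $e(m') \equiv e(m)$ modulo $K(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $(x, g^{-1}) \in \Gamma(\pi')$. Following $m$ by a move that realizes this pair gives an idle move from $\fb^0$. Thus $(x,g^{-1})(e(m),g)$ belongs to $K(Y)$, which is contained in the group $\Gamma(\pi')$.

(b) Write $m'=(\psi',\sigma')$. Choose a frame $\fb'$ that refines $\fb$ and, as a refinement of $\fb^0$, lies beyond $\psi'$. Let $\pi'$ be a stable refinement of $(\fb', \sigma' \vert_{P'})$. It refines $\pi$, since $\sigma'$ agrees with $\sigma$ on $P$. By (a), the group $\Gamma(\pi')$ contains both $(e(m),g)$ and $(e(m'),g)$. Now apply Lemma~\ref{lem:stable}.
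\end{proof}

\subsection{The effect of a letter}

Put $C=(P^0)^-$. We now show that, modulo $K$, the effect of performing $T_c$ is given by one formula in $c$. We use the notation $x(c)$ from Lemma~\ref{lem:hat}.

\begin{lemma} \label{lem:beta}
There are a refinement $\fb^{\dagger}=(P^{\dagger},W^{\dagger})$ of $\fb^0$ and an element $\beta \in A^d(P^{\dagger} \oplus C)$, which is the effect of a move, with the following property. If $c$ is a letter on $Y \supset P^{\dagger}$ and $\pi$ is a stable refinement of $\fb^{\dagger}$ with values in $Y$, then $(\beta(c), T_c) \in \Gamma(\pi)$.
\end{lemma}

\begin{proof}
Consider moves $(\psi,\sigma)$ from $\fb^0$ with values in a space containing $P^0 \oplus C$. Call such a move \defn{basic} if $\sigma T^{\psi} a=T_{\tilde{c}} a$ for all $a \in R \cap A(P^0)$, where $\tilde{c} \colon P^0 \to C$ is the universal letter. All basic moves with values in a given space perform a common element at $\fb^0$, namely $T_c$ for any letter $c$ extending $\tilde{c}$.

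For $j=0, \ldots, d$ in turn, use (S2) to choose a basic move $m^j=(\psi^j,\sigma^j)$ from $\fb^j=(P^j,W^j)$ with values in $P^j \oplus C$. Then choose a frame $\fb^{j+1}$ that refines $\fb^j$ and lies beyond $\psi^j$. Put $\fb^{\dagger}=\fb^{d+1}$ and $\beta=e(m^d)$.

We claim that every basic move $m$ from $\fb^{\dagger}$, with values in any $Y \supset P^{\dagger} \oplus C$, has $e(m) \equiv \beta$ modulo $K(Y)$. Decompose
\begin{displaymath}
Y = P^0 \oplus C \oplus U^0 \oplus \cdots \oplus U^d \oplus U, \qquad \text{where $P^{j+1}=P^j \oplus U^j$.}
\end{displaymath}
Let $\epsilon_j$ be the endomorphism of $Y$ that equals $\sigma^j$ on $U^j$ and is the identity on the other summands. It agrees with $\sigma^j$ on $P^{j+1}$ and fixes $P^0 \oplus C$. Thus $\epsilon_j m$ is a basic move from $(\fb^{j+1}, \sigma^j \vert_{P^{j+1}})$, and Lemma~\ref{lem:repeat}(b) gives $\epsilon_j e(m) \equiv e(m^j)$. Each $\epsilon_j$ preserves $K(Y)$, and for $j \ge 1$ it fixes $e(m^{j-1})$. By induction on $j$, we obtain
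\begin{equation} \label{eq:windows}
(1-\epsilon_j) \cdots (1-\epsilon_0) e(m) \equiv e(m)-e(m^j).
\end{equation}
On the other hand, $(1-\epsilon_d) \cdots (1-\epsilon_0)$ vanishes on $A^d(Y)$. To see this, take a pure tensor with each entry in one of the summands above. It has only $d$ entries, so for some $j$ it has none in $U^j$. The maps $\epsilon_0, \ldots, \epsilon_{j-1}$ create no entries in $U^j$, because $\sigma^i$ takes values in $P^i \oplus C$. Hence the factor $1-\epsilon_j$ kills what remains. Taking $j=d$ in \eqref{eq:windows} proves the claim.

Now let $c$ and $\pi=(\fb,\rho)$ be as in the statement, with $\fb=(P,W)$. Choose a move $m$ from $\fb$, with values in $P \oplus P^-$, that performs the operator of the universal letter. It is basic, so $e(m) \equiv \beta$. Let $\epsilon=(\rho, c\rho)$. By \eqref{eq:universal}, the move $\epsilon m$ performs $T_c$ at $\pi$, and its effect is congruent to $\epsilon \beta=\beta(c)$ modulo $K(Y)$. Lemma~\ref{lem:stable} finishes the proof.
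\end{proof}

Lemma~\ref{lem:hat} provides $\hat{\beta} \in A^d(P^{\dagger})$ with $T_c \hat{\beta}=\hat{\beta}+\beta(c)$. For a point $\psi$, put
\begin{displaymath}
\delta(\psi)=e(\psi)-(T^{\psi} \hat{\beta}-\hat{\beta}).
\end{displaymath}

\begin{lemma} \label{lem:delta}
If $\psi \in L \otimes W^0$ then $\delta(\psi) \in K(L \oplus N)$.
\end{lemma}

\begin{proof}
Choose a refinement $\fb=(P,W)$ of $\fb^0$ beyond $\psi$ that also refines $\fb^{\dagger}$, and such that $Y=L \oplus P$ is stable under the letters making up $T^{\psi}$. Let $g \in G(Y)$ be the restriction of $T^{\psi}$, and let $\sigma \colon N \to P$ be a projection. The move $(\psi,\sigma)$ performs $g$ at $\fb^0$ and has effect $e(\psi)$. Let $\pi$ be a stable refinement of $\fb$. Then $(e(\psi),g) \in \Gamma(\pi)$ by Lemma~\ref{lem:repeat}(a).

The map $h \mapsto (h\hat{\beta}-\hat{\beta}, h)$ is a homomorphism from $G(Y)$ to $A^d(Y) \rtimes G(Y)$. By Lemma~\ref{lem:beta}, it sends the generators $T_c$ into $\Gamma(\pi)$. Hence $(g\hat{\beta}-\hat{\beta},g) \in \Gamma(\pi)$ as well, and the result follows from Lemma~\ref{lem:stable}.
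\end{proof}

\subsection{The extension}

It remains to produce $\delta$ with new letters. We first split it into one piece for each stage.

\begin{lemma} \label{lem:telescope}
There are an integer $t_1 \ge t_0$, an element $w \in A^d(V^* \oplus N)$, and elements $z_t \in K(V_{<t}^{\perp} \oplus N)$ for $t \ge t_1$, such that for every point $\psi$,
\begin{displaymath}
\delta(\psi) = w\langle \psi \rangle + \sum_{t \ge t_1} T^{\psi}_{\ge t} \, \psi_* z_t,
\end{displaymath}
with only finitely many non-zero terms in the sum.
\end{lemma}

\begin{proof}
Choose $t_1 \ge t_0$ with $V_{<t_1}+W^0=V$. For $t \ge t_1$, let $p_t$ be an idempotent endomorphism of $V$ with kernel $V_{<t}$ and image contained in $W^0$. It acts on points through the factor $V$. Since $p_t \psi-\psi \in L \otimes V_{<t}$, we have $T^{p_t \psi}_{\ge t}=T^{\psi}_{\ge t}$. Thus \eqref{eq:state} gives
\begin{equation} \label{eq:project}
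a\langle p_t \psi \rangle = T^{\psi}_{\ge t} \, \psi_* (p_t^* T_{<t} a) = (T_{<t}^{-1} p_t^* T_{<t} a)\langle \psi \rangle
\end{equation}
for every $a \in A(V^* \oplus N)$, where $p_t^*$ acts on the entries of height zero.

Since $1-p_t$ has finite rank, $f-p_t^* f$ is a finite sum of tensor products of linear forms with contractions of $f$. It is therefore represented, say by $u_t$. For distant $\chi$ we have $p_t \chi=\chi$, and so
\begin{displaymath}
\val \big( T^{\chi}(u_t\langle \psi \rangle) \big) = f(\psi+\chi)-f(p_t \psi+\chi) = \val \big( T^{\chi}(e(\psi)-e(p_t \psi)) \big).
\end{displaymath}
By Lemma~\ref{lem:inj}, $u_t\langle \psi \rangle=e(\psi)-e(p_t \psi)$. Combining this with \eqref{eq:project} for $a=\hat{\beta}$, we obtain $w_t \in A^d(V^* \oplus N)$ such that
\begin{displaymath}
w_t\langle \psi \rangle=\delta(\psi)-\delta(p_t \psi) \qquad \text{for all $\psi$.}
\end{displaymath}
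Put $w=w_{t_1}$ and $z_t=p_t^* T_{<t}(w_{t+1}-w_t)$. Using \eqref{eq:project} and the relations $p_t p_t=p_t$ and $p_{t+1} p_t=p_{t+1}$, we find
\begin{equation} \label{eq:piece}
T^{\psi}_{\ge t} \, \psi_* z_t = (w_{t+1}-w_t)\langle p_t \psi \rangle = \delta(p_t \psi)-\delta(p_{t+1} \psi).
\end{equation}
We have $p_t \psi=0$ for large $t$, and $\delta(0)=0$. Summing over $t$ thus gives the stated formula.

By construction, $z_t \in A^d(L \oplus N)$ for some finite dimensional $L \subset V_{<t}^{\perp}$. Choose $\psi \in L \otimes V$ such that $\psi \colon V^* \to L$ is the identity on $L$. Then $T^{\psi}_{\ge t} z_t \in K(L \oplus N)$ by \eqref{eq:piece} and Lemma~\ref{lem:delta}. By Lemma~\ref{lem:stable}, this group is preserved by $T_c^{-1}$ for every letter $c$ on $L \oplus N$. It therefore contains $z_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adjoin}]
Every element of $K(Y)$ is a sum of pure tensors with an entry of height zero. In particular, $K(P^0)=0$. Let $\kappa \in K(P^0 \oplus Q)$ be given by Lemma~\ref{lem:fg}. The schedules occurring in $\kappa$ have length less than $d$, so we may assume $Q_D=0$ and write $Q=M^-$. Lemma~\ref{lem:hat} gives $\hat{\kappa} \in A^d(P^0 \oplus M)$ with $T_c \hat{\kappa}=\hat{\kappa}+\kappa(c)$.

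\emph{The new flow.} For $t \ge t_1$, the element $z_t$ is a finite sum $\sum_i \kappa(c_{t,i})$, where each $c_{t,i} \colon M \to V_{<t}^{\perp} \oplus N$ lowers height by one. Extend the $c_{t,i}$ by zero to letters on $V^* \oplus N \oplus M$, and insert them at the beginning of stage $t$. From here on, all operators refer to this flow. The old letters fix $\hat{\kappa}$, since $\kappa(0)=0$, and the new letters fix $A(V^* \oplus N)$ pointwise. Hence
\begin{displaymath}
T^{\psi} \hat{\kappa} = \hat{\kappa}+\sum_{t \ge t_1} T^{\psi}_{\ge t} \, \psi_* z_t = \hat{\kappa}+\delta(\psi)-w\langle \psi \rangle.
\end{displaymath}
Put $\alpha=\hat{\beta}+\hat{\kappa}$, $a=\alpha+w$, and $R'=R+k\alpha$. By the definition of $\delta$, we have
\begin{equation} \label{eq:final}
a\langle \psi \rangle=\alpha+e(\psi) \qquad \text{for all $\psi$.}
\end{equation}
The right side belongs to $R'(L)$. Its value is $\val(e(\psi))=f(\psi)$, as one sees by taking $\chi=0$ in Lemma~\ref{lem:effect}. Thus $a$ represents $f$, once we know that $R'$ defines a system.

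\emph{Condition} (S1). By \eqref{eq:final} we have $a\langle 0 \rangle=\alpha$. Lemma~\ref{lem:compose} holds for any flow, and gives $T^{\chi} \alpha=\alpha+e(\chi)$ for distant $\chi$.

\emph{Condition} (S2). We may refine the given position, and we may assume that its map is an inclusion. We can thus take it to be $(P \oplus M, W)$ with $P \oplus M \subset Y$, where $(P,W)$ is a frame of the old system refining $\fb^{\dagger}$, and where $T^{\chi} \alpha=\alpha+e(\chi)$ for all points $\chi$ of $W$. Note that
\begin{displaymath}
R' \cap A(P \oplus M)=(R \cap A(P))+k\alpha.
\end{displaymath}
Let $c$ be a letter on $Y$. We have $\kappa(c) \in K(Y)$. By Lemmas~\ref{lem:stable} and~\ref{lem:beta}, the old system has a move $(\psi,\sigma)$ from $(P,W)$ that performs $T_c$ and has effect $\beta(c)+\kappa(c)$. Extend $\sigma$ by the inclusion on $M$. Then
\begin{displaymath}
\sigma T^{\psi} \alpha = \alpha+\sigma e(\psi) = \alpha+\beta(c)+\kappa(c) = T_c \alpha,
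\end{displaymath}
so this move performs $T_c$ in the new system too.
\end{proof}

\section{Proofs of the main results} \label{s:main}

\subsection{Proof of Theorem~\ref{thm:std}}

Let $(V,f_1, \ldots, f_r)$ be a countable tensor space. Pulling the forms back along a linear surjection does not change the isogeny class, so we may assume that $V$ has dimension $\aleph_0$. The $f_i$ and their contractions of positive degree form a countable set. Well-order this set so that forms of lower degree come first, and assign distinct positive integers $t_0(f)$ to its members.

Start from the system with $N=0$ and $R=k$. Adjoin the forms in order by Proposition~\ref{prop:adjoin}, using the integer $t_0(f)$ for the form $f$, and take unions at limit steps and at the end. We check that these unions are systems. Only the finitely many forms with $t_0(f) \le t$ contribute letters to stage $t$, so we have a flow. Condition (S1) is clear. For (S2), let $(P,W)$ be a frame of the union. Since $A(P)$ is finite, both $P$ and $R \cap A(P)$ are present in an earlier system. After shrinking $W$, that system provides the required move, and we extend its map $\sigma$ arbitrarily.

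The final system represents all the $f_i$, so Proposition~\ref{prop:rep} applies. \qed

\subsection{Proof of Theorem~\ref{mainthm}} \label{ss:wqo}

We use the following case of the restriction theorem for polynomial representations \cite[\S 1.6]{BDR}.

\begin{theorem}[Blatter--Draisma--Rupniewski] \label{thm:bdr}
Let $k$ be finite and let $F(U)=U^{\otimes n_1} \oplus \cdots \oplus U^{\otimes n_s}$. Given finite dimensional spaces $U_i$ and elements $x_i \in F(U_i)$ for $i \ge 1$, there are $i<j$ and a linear map $U_j \to U_i$ that carries $x_j$ to $x_i$.
\end{theorem}

Dually, the finite dimensional tensor spaces of a fixed type are well-quasi-ordered.

Let $\ul{d}'$ be the type that has one entry $d_i$ for each $i$ and each schedule of degree $d_i$. Given a finite dimensional vector space $U$, let $E$ be the graded space with $E_h=U^*$ for every $h$. A structure of type $\ul{d}'$ on $U$ is then the same as a tuple $a$ with $a_i \in A^{d_i}(E)$. Put $\Phi(U)=\bV(E,a)$. An embedding $U \to U'$, applied in each summand, gives an embedding $\Phi(U) \to \Phi(U')$.

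Enlarging $E$ while keeping $a$ replaces $\bV(E,a)$ by its pullback along a surjection. We can enlarge any $E$ until all of its graded pieces have the same dimension, so every standard space is isogenous to some $\Phi(U)$. By Theorem~\ref{thm:std}, $\Phi$ is thus an order-preserving surjection from the finite dimensional spaces of type $\ul{d}'$ onto $\sX_{\ul{d}}$. The source is well-quasi-ordered by Theorem~\ref{thm:bdr}, and therefore so is the target. \qed

\begin{proof}[Proof of Corollary~\ref{maincor}]
The source of $\Phi$ has countably many isomorphism classes. Together with Theorem~\ref{mainthm}, this gives (a). By (a), the complement of a closed class has finitely many minimal isogeny classes, and each of its members lies above one of them. This gives (b).

For (c), pull back along $\Phi$. It suffices to show that the downward closed classes of finite dimensional spaces of type $\ul{d}'$ are well-quasi-ordered by inclusion. In a well-quasi-order, every downward closed set is a finite union of directed downward closed sets. By Higman's lemma \cite{Higman}, it is thus enough to treat directed classes. Such a class $X$ has a cofinal chain of embeddings $U_1 \to U_2 \to \cdots$. The direct limit $V_X$ is countable, and $X$ consists exactly of the finite dimensional spaces that embed into $V_X$. So an embedding $V_X \to V_{X'}$ implies $X \subset X'$, and we conclude by Theorem~\ref{mainthm} for the type $\ul{d}'$.
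\end{proof}

\subsection{Variants}

\begin{proposition} \label{prop:variants}
Theorem~\ref{mainthm} remains true in each of the following settings.
\begin{enumerate}[(a)]
\item Embeddings are required to be injective.
\item An object consists of a fixed number of countable vector spaces, and each argument of each form is taken from a prescribed one of them. An embedding consists of one linear map for each space.
\item The structure on $V$ is a linear functional on $F(V)$, where the functor $F$ is a fixed subquotient of $V \mapsto \bigoplus_i V^{\otimes d_i}$. This covers symmetric, exterior, and divided powers, and so includes the $n$-spaces of \cite{BDS}.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Add a non-degenerate bilinear form to each space. Every embedding is then injective.

(b) Pull the forms back to the direct sum of the spaces. The diagonal blocks of an embedding of direct sums give the required maps.

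(c) Lift the functional to the subfunctor of which $F$ is a quotient, and extend it to $\bigoplus_i V^{\otimes d_i}$. An embedding of the resulting tensor spaces respects the original functionals.
\end{proof}

\begin{corollary} \label{cor:vector}
For each $i \ge 1$, let $U_i$ and $J_i$ be countable vector spaces, with multilinear maps $\omega_{i,s} \colon U_i^{d_s} \to J_i$ for $1 \le s \le r$. Then there are $i<j$ and linear maps $\phi \colon U_i \to U_j$ and $\mu \colon J_j \to J_i$ such that
\begin{displaymath}
\mu \big( \omega_{j,s}(\phi u_1, \ldots, \phi u_{d_s}) \big) = \omega_{i,s}(u_1, \ldots, u_{d_s})
\end{displaymath}
for all $s$ and all $u_1, \ldots, u_{d_s} \in U_i$.
\end{corollary}

\begin{proof}
Let $\Lambda_i \subset J_i^*$ be a countable subspace that separates points, and regard $\omega_{i,s}$ as a multilinear form on $U_i^{d_s} \times \Lambda_i$. By Proposition~\ref{prop:variants}(b), there are $i<j$ and linear maps $\phi \colon U_i \to U_j$ and $\nu \colon \Lambda_i \to \Lambda_j$ with
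\begin{displaymath}
\nu(\lambda) \big( \omega_{j,s}(\phi u_1, \ldots, \phi u_{d_s}) \big) = \lambda \big( \omega_{i,s}(u_1, \ldots, u_{d_s}) \big)
\end{displaymath}
for all $\lambda \in \Lambda_i$. Every linear relation among the vectors $\omega_{j,s}(\phi u_1, \ldots, \phi u_{d_s})$ therefore holds among the vectors $\omega_{i,s}(u_1, \ldots, u_{d_s})$. This defines $\mu$ on the span of the former, and we extend it to $J_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:groups}}

For algebras, let $U_i$ and $J_i$ both be the $i$th algebra, and apply Corollary~\ref{cor:vector} to the multilinear maps given by all bracketed products of between 1 and $c$ elements. Longer products vanish in both algebras. Thus $\mu$ restricts to a homomorphism on the subalgebra generated by the image of $\phi$. This homomorphism is surjective, since $\mu \phi$ is the identity.

A nilpotent group of exponent dividing $n$ is the direct product of its Sylow subgroups, and a finite product of well-quasi-orders is a well-quasi-order. For groups we may therefore assume that $n$ is a power of a prime $p$. Take $k=\mathbf{F}_p$ and put $l=cn$. Let $G$ be one of our groups, with lower central series $G_{(1)} \supset G_{(2)} \supset \cdots$, and let $I \subset k[G]$ be the augmentation ideal. The theorem of Jennings and Lazard \cite[Chapter~11, \S 1]{Passman} states that
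\begin{displaymath}
G \cap (1+I^l) = \prod_{a p^b \ge l} G_{(a)}^{p^b}.
\end{displaymath}
Each factor has $a>c$ or $p^b \ge n$, and so is trivial. Thus $G$ is a subgroup of $1+J$, where $J=I/I^l$ is a countable algebra with $J^l=0$.

Enumerate $G$ as $g_1, g_2, \ldots$, allowing repetitions, and put $U=k^{\oplus \bN}$. Define a surjection $\gamma \colon U \to G$ by $\gamma(u)=g_1^{u_1} g_2^{u_2} \cdots$, where the coordinates $u_a$ are taken in $\{0, \ldots, p-1\}$. We have $g^x=\sum_{b=0}^{p-1} \binom{x}{b} (g-1)^b$ for $x$ in this range. For $0<b<p$, the coefficient $\binom{x}{b}$ is a polynomial over $k$ of degree $b$ with no constant term. Expanding and using $J^l=0$, we obtain multilinear maps $\gamma_m \colon U^m \to J$ with
\begin{displaymath}
\gamma(u)=1+\sum_{m=1}^{l-1} \gamma_m(u, \ldots, u).
\end{displaymath}
Consider the finitely many multilinear maps $U^{m_1+\cdots+m_s} \to J$ given by the products $\gamma_{m_1} \cdots \gamma_{m_s}$ with $1 \le s<l$.

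Do this for each $G_i$, writing $J_i$ and $\gamma^i$ for the resulting objects, and let $i<j$, $\phi$, and $\mu$ be given by Corollary~\ref{cor:vector}. Let $B \subset J_j$ be the subalgebra generated by the values of the $\gamma^j_m$ on the image of $\phi$. Products of $l$ or more factors vanish in both $J_i$ and $J_j$, so $\mu$ is multiplicative on $B$. It thus defines a group homomorphism $1+B \to 1+J_i$, which sends $\gamma^j(\phi u)$ to $\gamma^i(u)$. The subgroup of $G_j$ generated by the elements $\gamma^j(\phi u)$ therefore maps onto $G_i$. \qed

\section{Uncountable dimension}

Finally, we show that Theorem~\ref{mainthm} cannot be pushed past $\aleph_0$. The proof is a ladder system argument of a standard kind. Infinitary combinatorics was used in \cite{App} to construct many non-isometric Hermitian spaces.

\begin{proposition} \label{prop:uncountable}
Among the spaces of dimension $\aleph_1$ over $k$ with one symmetric bilinear form, there are infinite antichains and infinite strictly descending chains.
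\end{proposition}

\begin{proof}
For each countable limit ordinal $\eta$, fix a cofinal subset $C_{\eta} \subset \eta$ of order type $\omega$. Given a set $S$ of such ordinals, let $V_S$ have a basis consisting of vectors $u_{\xi}$ for $\xi<\omega_1$ and $w_{\eta}$ for $\eta \in S$. Put $\langle w_{\eta}, u_{\xi} \rangle=\langle u_{\xi}, w_{\eta} \rangle=1$ if $\xi \in C_{\eta}$, and let all other pairs of basis vectors be orthogonal. If $S \subset S'$ then $V_S$ embeds into $V_{S'}$. We show that there is no embedding if $S \setminus S'$ is stationary. This suffices, since the limit ordinals in $\omega_1$ contain infinitely many disjoint stationary sets.

Suppose that $\phi \colon V_S \to V_{S'}$ is an embedding. Let $\mathcal{M}$ be a countable elementary submodel of a sufficiently large fragment of set theory, containing all of these data. By stationarity, we can arrange that $\eta=\mathcal{M} \cap \omega_1$ belongs to $S \setminus S'$. Let $Z \subset V_{S'}$ be the span of the basis vectors of index less than $\eta$. Since $k$ is finite, $Z=V_{S'} \cap \mathcal{M}$. In particular, $\phi(u_{\xi}) \in Z$ for all $\xi<\eta$.

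A vector $u_{\xi}$ with $\xi \ge \eta$ is orthogonal to $Z$. For $\eta'>\eta$, the set $C_{\eta'} \cap \eta$ is finite, so $\langle w_{\eta'}, - \rangle$ agrees on $Z$ with a finite sum of coordinate functions of index less than $\eta$. As $\eta \notin S'$, it follows that $\langle \phi(w_{\eta}), - \rangle$ agrees on $Z$ with a linear functional $\lambda$ that belongs to $\mathcal{M}$. The set $X=\{\xi \mid \lambda(\phi(u_{\xi})) \ne 0\}$ then belongs to $\mathcal{M}$ and satisfies $X \cap \eta=C_{\eta}$. The supremum of its first $\omega$ elements is $\eta$. Hence $\eta \in \mathcal{M}$, a contradiction.
\end{proof}

\end{document}
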